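\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Pee}{\mathbb P}
\newcommand{\sv}{\operatorname{Sing}V}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ap}{A_\Phi(z)}
\let\al\alpha
\let\la\lambda
\let\der\partial
\let\eps\varepsilon
\let\phi\varphi
\let\leq\leqslant

\begin{document}

\title{Bezoutians and Frobenius like structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varchenko showed that a family of generic weighted arrangements of $n$ hyperplanes in $\C^k$ carries a Frobenius like structure, in which the Gauss-Manin operators are described by the derivatives of order $2k+1$ of one explicit function. We give a short proof of this theorem that uses no earlier result on arrangements. The main point is that the contravariant form, evaluated on two copies of the canonical element, is up to sign the Bezoutian of the critical point equations.
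\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Three objects are attached to a weighted arrangement of $n$ hyperplanes in $\C^k$ whose positions depend on translation parameters $z=(z_1,\dots,z_n)$:

\noindent
$\bullet$\ the space of singular vectors $\sv$ with its contravariant form, see \cite{SV};

\noindent
$\bullet$\ the Gauss-Manin equations for $\sv$-valued hypergeometric integrals,
\begin{equation}
\label{GM}
\kappa\,\frac{\der \psi}{\der z_j}(z)=K_j(z)\psi(z),\qquad j=1,\dots,n;
\end{equation}

\noindent
$\bullet$\ the algebra $\ap$ of functions on the critical set of the master function, with its Grothendieck residue.

The residue defines a canonical isomorphism $\al:\ap\to\sv$. For generic arrangements, Varchenko \cite{V3} proved that $\al(1)$ is a polynomial in $z$ of degree $k$, whose derivatives solve \eqref{GM} for special $\kappa$. He also proved that the multiplication in $\ap$ and the operators $K_j(z)$ are given by the derivatives of order $2k+1$ of an explicit potential. These statements make up Theorem \ref{main} below. Our goal is a short proof of them.

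The proof in \cite{V3} starts from three theorems of \cite{V2}: on the number of critical points, on the canonical isomorphism, and on the multiplication operators. It continues with a rewriting procedure for the identity element, an iterated residue at infinity, a study of eigenvectors near the discriminant, and a case by case check of the potential. The two middle steps can be replaced by \cite[Theorem 2.16]{V4}, obtained with Tarasov. That theorem is deduced from the completeness of the Bethe ansatz for generic weights and a deformation of the weights. Prudhom and Varchenko \cite{PV} build on it to construct potentials for nongeneric families. Hertling and Varchenko \cite{HV} derive the local existence of potentials from axioms and a theorem on matroid partition. We do not consider nongeneric families.

Our proof has three steps. First, the critical set is a linear section of $\Pee^k\times\Pee^{n-k-1}$, which gives $\dim\ap$. Second, a single $k\times k$ determinant, the Bezoutian, gives the inverse of $\al$. Third, the formula for the potential is tested on monomials for which only one of its summands survives. We quote only Bezout's theorem and the basic properties of the Grothendieck residue. The three theorems of \cite{V2} are proved for our families along the way, and degenerate critical points are allowed throughout.

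Several ingredients have predecessors. The duality between the Bezoutian and the residue is classical, see \cite{SS}. The diagonal case $t=s$ of formula \eqref{det} is the norm formula of \cite{V1}. For the scattering equations, Cachazo, He and Yuan \cite[Section 5]{CHY} used such a two-point determinant and a null vector to prove the orthogonality of distinct solutions. The bilinear form of the critical point equations is familiar from \cite{HS, V4}, and \eqref{interp} is Lagrange interpolation in the manner of \cite{CY}. The elementary identities \eqref{rel}, \eqref{nu x}, the reduction to squarefree monomials, and the homogenization in Section \ref{sec CB} go back to \cite{V3}. We prove all of them here.

\smallskip
Section \ref{sec arr} introduces the objects, computes $\dim\ap$, and states the theorem. Section \ref{sec can} treats the canonical isomorphism. Section \ref{sec pot} treats the conformal blocks and potentials.

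\section{A family of generic arrangements}
\label{sec arr}

\subsection{Hyperplanes and weights}

Let $1\leq k<n$ and $J=\{1,\dots,n\}$. The letters $I,I'$ always denote $k$-element subsets of $J$, and $C,C'$ denote $(k+1)$-element subsets. Subsets are listed in increasing order. For a collection $(y_j)_{j\in J}$ of numbers, functions or commuting operators and $T\subset J$, we write $y_T=\prod_{j\in T}y_j$.

Fix linear functions $g_j=\sum_{i=1}^kb^i_jt_i$, $j\in J$, such that all the minors $d_I=\det(b^i_j)_{j\in I}$ are nonzero. The hyperplanes are the zero sets of $f_j=z_j+g_j$, and $U\subset \C^k$ is their complement. Fix weights $a_j\in\C^\times$ with $|a|=\sum_ja_j\ne0$. These are the assumptions of \cite[Section 6]{V3}.

\subsection{Discriminant}

Consider the space of linear relations
\[
Y=\Big\{y\in\C^n\ \Big|\ \sum_{j\in J}y_jg_j=0\Big\},\qquad \dim Y=n-k,
\]
and put $\langle z,y\rangle=\sum_jz_jy_j$. For $C=\{i_0<\dots<i_k\}$ and $j=i_m$, put $\eps_{C,j}=(-1)^m$ and $\la^C_j=\eps_{C,j}\,d_{C-j}$. For $j\notin C$, put $\la^C_j=0$. Then $\la^C\in Y$ by Cramer's rule. Denote
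\begin{equation}
\label{ell}
D_C=\prod_{j\in C}\la^C_j\ne0,\qquad
\ell_C=\langle z,\la^C\rangle=\sum_{j\in C}\la^C_jf_j .
\end{equation}
The {\it discriminant} $\Delta\subset\C^n$ is the union of the hyperplanes $\ell_C=0$. From now on $z\in\C^n-\Delta$.

\subsection{Contravariant form and singular vectors}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$ and $e=\sum_je_j$. The {\it contravariant form} $S$ on $\Lambda^r\C^n$ is given by
\[
S(e_i,e_j)=\delta_{ij}a_i,\qquad
S(u_1\wedge\dots\wedge u_r,\,u'_1\wedge\dots\wedge u'_r)=\det\big(S(u_i,u'_l)\big).
\]
The adjoint of $u\mapsto e\wedge u$ is the contraction $\delta$, that is, the antiderivation with $\delta e_j=a_j$. We have $\delta^2=0$.

The space of flags of our arrangement is $V=\Lambda^k\C^n$, with the orthogonal basis $F_I=\bigwedge_{j\in I}e_j$. The space of {\it singular vectors} is $\sv=V\cap\ker\delta$. It contains the vectors
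\begin{gather}
\label{v}
v_I=\frac1{|a|}\,\delta(e\wedge F_I)=F_I-\frac1{|a|}\,e\wedge\delta F_I,
\\
\label{x}
x_C=\delta\Big(\bigwedge_{j\in C}e_j\Big)=\sum_{j\in C}\eps_{C,j}\,a_jF_{C-j}.
\end{gather}
By adjointness, $v_I-F_I$ is orthogonal to $\sv$. We have
\begin{equation}
\label{Sx}
S(x_C,v_I)=S(x_C,F_I)=\frac{a_C\,d_I\,\la^C_I}{D_C}.
\end{equation}
Indeed, the last two expressions equal $\eps_{C,j}a_C$ if $I=C-j$, and vanish if $I\not\subset C$.

\subsection{Operators $K_j(z)$}

Let $L_C:V\to V$ send $F_{C-j}$ to $\eps_{C,j}x_C$ for $j\in C$, and send the other basis vectors to zero. The operators in \eqref{GM} are $K_j(z)=\sum_C\la^C_jL_C/\ell_C$. Since $L_Cv=S(x_C,v)\,x_C/a_C$, this definition reads
\begin{equation}
\label{K}
K_j(z)v=\sum_C\frac{\la^C_j}{a_C\,\ell_C}\,S(x_C,v)\,x_C\ \in\ \sv .
\end{equation}

\subsection{Algebra $\ap$}

The {\it master function} is $\Phi=\sum_ja_j\log f_j$. Put
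\[
\phi_i=\frac{\der\Phi}{\der t_i}=\sum_{j\in J}b^i_j\,\frac{a_j}{f_j},\qquad
\ap=\mathcal O(U)/(\phi_1,\dots,\phi_k),\qquad p_j=\Big[\frac{a_j}{f_j}\Big],
\]
where $\mathcal O(U)$ is the algebra of regular functions and the brackets denote classes in $\ap$. We have
\begin{equation}
\label{rel}
\sum_{j\in J}b^i_jp_j=0,\quad i=1,\dots,k,\qquad\qquad \sum_{j\in J}z_jp_j=|a|.
\end{equation}
The last relation follows from the others by adding the equations $f_jp_j=a_j$.

We use Bezout's theorem in the following form, see \cite[Sections 7.1, 8.4]{F}. If $r+s$ equations of bidegree $(1,1)$ define a finite subscheme of $\Pee^r\times\Pee^s$, then its algebra of functions has dimension $\binom{r+s}r$.

\begin{lem}
\label{lem dim}
We have $\dim\ap=\binom{n-1}k$. In particular, $\Phi$ has finitely many critical points.
\end{lem}

\begin{proof}
Put $\hat f_j=z_jt_0+g_j$. Define the subscheme $Z\subset\Pee^k\times\Pee(Y)$ by the equations
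\[
|a|\,y_j\hat f_j=a_j\,t_0\,\langle z,y\rangle,\qquad j\in J.
\]
Their sum holds identically, so $n-1$ of them suffice.

At a point of $\Pee^k$ at most $k$ of the $\hat f_j$ vanish, since the forms $(\hat f_j)_{j\in C}$ have determinant $\ell_C\ne0$. At a point of $\Pee(Y)$ at least $k+1$ of the $y_j$ are nonzero, since any $k$ of the $g_j$ are independent. Hence at every point some product $y_j\hat f_j$ is nonzero, and $t_0\langle z,y\rangle\ne0$ on $Z$.

Thus $Z$ lies in the affine chart $t_0=1$, $\langle z,y\rangle=|a|$. Being projective and affine, $Z$ is finite. In this chart its equations are $y_jf_j=a_j$, $y\in Y$, and they imply the normalization $\langle z,y\rangle=|a|$. Eliminating $y_j=a_j/f_j$, we see that the algebra of functions on $Z$ is $\ap$. Now apply Bezout's theorem.
\end{proof}

\subsection{Residue and canonical map}
\label{sec res}

Let $N\subset U$ be a union of small balls around the critical points. For small $\eta>0$, let $\Gamma\subset N$ be the cycle $|\phi_1|=\dots=|\phi_k|=\eta$, oriented by $d\arg\phi_1\wedge\dots\wedge d\arg\phi_k$. For $h\in\mathcal O(U)$ and $\xi\in\C^k$ close to zero, put
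\[
\rho_\xi(h)=\frac1{(2\pi\sqrt{-1})^k}\int_\Gamma
\frac{h\,dt_1\wedge\dots\wedge dt_k}{(\phi_1-\xi_1)\cdots(\phi_k-\xi_k)} .
\]
The {\it Grothendieck residue} is $\rho=\rho_0$.

We use the following facts, which hold for any map $\phi=(\phi_1,\dots,\phi_k)$ with finitely many zeros, see \cite[Chapter 5]{GH} and \cite[Section 5]{AGV}. The algebra $\ap$ is the direct sum of the analytic local algebras of the zeros. The functional $\rho$ is well defined on $\ap$. The map $\phi$ is open near its zeros. If a small $\xi$ is a regular value of $\phi$, then
\begin{equation}
\label{sum}
\rho_\xi(h)=\sum_{t\in N,\ \phi(t)=\xi}\frac{h(t)}{\Hess(t)},\qquad
\Hess=\det\Big(\frac{\der\phi_i}{\der t_l}\Big).
\end{equation}

The {\it canonical element} is the $V$-valued function
\[
E=\sum_I\frac{d_I}{f_I}\,F_I=E_1\wedge\dots\wedge E_k,\qquad
E_i=\sum_{j\in J}\frac{b^i_j}{f_j}\,e_j .
\]
Since $\delta E_i=\phi_i$, we have $[\delta E]=0$. Applying $\rho$ to each coordinate, we obtain the {\it canonical map}
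\[
\al=\al(z):\ap\to\sv,\qquad h\mapsto\rho(hE).
\]

\subsection{Frobenius like structure}

Denote $\der_j=\der/\der z_j$. The {\it period map} and the {\it potential function of second kind} are
\[
q(z)=\al(z)(1),\qquad
\tilde P(z)=\frac1{(2k)!}\sum_C\frac{a_C}{D_C^2}\,\ell_C^{2k}\log\ell_C .
\]

\begin{thm}[\cite{V3}]
\label{main}
The following statements hold on $\C^n-\Delta$.
\begin{enumerate}
\item[(i)] The map $\al$ is an isomorphism, $\al(d_Ip_I)=(-1)^kv_I$, and for $h,h'\in\ap$, $j\in J$,
\[
S(\al(h),\al(h'))=(-1)^k\rho(hh'),\qquad \al(p_jh)=K_j(z)\al(h).
\]
\item[(ii)] The period map is a homogeneous polynomial of degree $k$. For any $j\in J$,
\[
q(z)=\frac{(-1)^k}{|a|^k}\sum_{C\ni j}\eps_{C,j}\,\frac{\ell_C^k}{D_C}\,v_{C-j}.
\]
\item[(iii)] For $0\leq r<k$ and $m_1,\dots,m_r\in J$, the function $\der_{m_1}\cdots\der_{m_r}q$ solves \eqref{GM} with $\kappa=|a|/(k-r)$.
\item[(iv)] For all $m_0,\dots,m_{2k}\in J$,
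\[
\der_{m_0}\cdots\der_{m_{2k}}\tilde P=(-1)^k\rho(p_{m_0}\cdots p_{m_{2k}}).
\]
\item[(v)] For all $j,I,I'$,
\[
S(K_j(z)v_I,v_{I'})=d_I\,d_{I'}\,\der_j\der_I\der_{I'}\tilde P .
\]
\end{enumerate}
\end{thm}

In \cite{V3}, parts (ii) and (iii) are Corollary 6.17 and Theorem 6.18, part (iv) is Theorem 6.20, and part (v) is formula (6.46). They contain the three conjectures of that paper for generic families. Part (i) combines Corollary 6.16 with the theorems quoted there from \cite{V2}. The constant $c$ of \cite{V3} appears here with its value $(-1)^k$, first established for all $k$ in \cite{V4}.

\subsection{Example. Points on line}

Let $k=1$ and $f_j=z_j+t$. For $C=\{i<j\}$ we have $\ell_C=z_i-z_j$ and $x_C=a_iF_j-a_jF_i$. The proof rests on two identities, which in this case are
\[
\frac{\Phi'(t)-\Phi'(s)}{t-s}=-S(E(t),E(s)),\qquad
a_ip_j-a_jp_i=(z_i-z_j)\,p_ip_j .
\]
Their general forms are \eqref{det} and \eqref{nu x}.

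\section{Canonical isomorphism}
\label{sec can}

\subsection{Contravariant form as a Bezoutian}

Define the linear map
\[
\nu:V\to\ap,\qquad v\mapsto[S(v,E)].
\]
We have
\begin{equation}
\label{adj}
S(\al(h),v)=\rho(h\,\nu(v)),\qquad \nu(v_I)=\nu(F_I)=d_Ip_I .
\end{equation}
The equality $\nu(v_I)=\nu(F_I)$ follows from \eqref{v}, since $\nu(e\wedge u)=[S(u,\delta E)]=0$. The other two are immediate from the definitions.

\begin{lem}
\label{lem inv}
For $h\in\ap$, we have $\nu(\al(h))=(-1)^kh$.
\end{lem}

\begin{proof}
For $t,s\in U$, consider the $k\times k$ matrix $B(t,s)$ with entries
\[
B_{il}(t,s)=-S(E_i(t),E_l(s))=-\sum_{j\in J}\frac{a_j\,b^i_j\,b^l_j}{f_j(t)f_j(s)} .
\]
The equation $\sum_lb^l_j(t_l-s_l)=f_j(t)-f_j(s)$ and the definition of $S$ give
\begin{equation}
\label{det}
\begin{gathered}
B(t,s)(t-s)=\phi(t)-\phi(s),\\
\det B(t,s)=(-1)^kS(E(t),E(s)).
\end{gathered}
\end{equation}
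By the first formula, $\det B(s,s)=\Hess(s)$, and $\det B(t,s)=0$ whenever $t\ne s$ and $\phi(t)=\phi(s)$.

Represent $h$ by a regular function. Taking the residue in $t$, put
\[
\Psi(\xi,s)=\rho_\xi\big(h(t)\det B(t,s)\big).
\]
This function is holomorphic in $(\xi,s)$. By the second formula in \eqref{det}, the class of $\Psi(0,s)$ in $\ap$ is $(-1)^k\nu(\al(h))$.

Let $s$ be close to a critical point. If $\xi=\phi(s)$ is a regular value, then only the term $t=s$ survives in \eqref{sum}, and
\[
\Psi(\phi(s),s)=h(s).
\]
Such $s$ are dense by Sard's theorem and the openness of $\phi$, so this equation holds for all $s$ near the critical point. But $\Psi(\phi(s),s)\equiv\Psi(0,s)$ modulo $\phi_1(s),\dots,\phi_k(s)$. Hence $\Psi(0,s)=h(s)$ in each local algebra.
\end{proof}

\begin{cor}
\label{cor iso}
The map $\al$ is an isomorphism with inverse $(-1)^k\nu|_{\sv}$.
\end{cor}

\begin{proof}
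The map is injective by Lemma \ref{lem inv}. By Lemma \ref{lem dim}, it suffices to show that a singular vector is determined by its $\binom{n-1}k$ coordinates with $n\notin I$. If these vanish, the vector is $e_n\wedge u$, where $u$ does not involve $e_n$. Then $a_nu-e_n\wedge\delta u=0$, so $u=0$.
\end{proof}

\subsection{Multiplication}

Using \eqref{x}, the equations $a_j=f_jp_j$, and \eqref{ell}, we get
\begin{equation}
\label{nu x}
\nu(x_C)=\sum_{j\in C}\la^C_j\,a_j\,p_{C-j}=\sum_{j\in C}\la^C_jf_j\,p_C=\ell_C\,p_C .
\end{equation}

\begin{lem}
\label{lem K}
For $v\in V$ and $j\in J$, we have $\nu(K_j(z)v)=p_j\,\nu(v)$.
\end{lem}

\begin{proof}
Fix $I$ and put $h_j=\nu(K_j(z)F_I)-p_j\nu(F_I)$. If $j\notin I$, only $C=I\cup\{j\}$ contributes to $K_j(z)F_I$, which equals $d_Ix_C/\ell_C$. So $h_j=0$ by \eqref{nu x}. Moreover, $\sum_jb^i_jh_j=0$ for all $i$, by \eqref{rel} and because $\la^C\in Y$. Since $d_I\ne0$, the $h_j$ with $j\in I$ vanish as well.
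\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
The map $\nu$ is injective on $\sv$. After we apply it, the formulas $\al(d_Ip_I)=(-1)^kv_I$ and $\al(p_jh)=K_j(z)\al(h)$ follow from \eqref{adj} and Lemmas \ref{lem inv}, \ref{lem K}. The remaining formula is the first equation in \eqref{adj} with $v=\al(h')$.
\end{proof}

\section{Conformal blocks and potential functions}
\label{sec pot}

\subsection{Squarefree monomials}

Let $R_r$ be the space of homogeneous polynomial functions of degree $r$ on $Y$. It does not depend on $z$. An element $G\in R_r$ can be evaluated at every $\la^C$. By \eqref{rel}, it also defines an element $G(p)\in\ap$.

\begin{lem}
\label{lem span}
For $r\leq k+1$, the monomials $y_T$ with $T\subset J$, $|T|=r$, span $R_r$. If $r\leq k$ and $j\in J$ is fixed, those with $j\notin T$ suffice.
\end{lem}

\begin{proof}
The equations of $Y$ express any $k$ coordinates through the others. So if $|T|\leq k$, the space $y_TR_1$ is spanned by the $y_Ty_i$ with $i\notin T$. If $|T|<k$, we may also require $i\ne j$. Now use induction on $r$.
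\end{proof}

\subsection{Conformal blocks}
\label{sec CB}

Put $u_z=\langle z,y\rangle/|a|\in R_1$. Then $u_z(p)=1$ by \eqref{rel}, and $u_z(\la^C)=\ell_C/|a|$.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
By Lemma \ref{lem span}, the monomials $y_{C-j}$ with $C\ni j$ span $R_k$. If $C'\ni j$ and $C'\ne C$, then $y_{C-j}$ vanishes at $\la^{C'}$. Hence every $G\in R_k$ satisfies
\begin{equation}
\label{interp}
G=\sum_{C\ni j}G(\la^C)\,\frac{y_{C-j}}{\la^C_{C-j}}
=\sum_{C\ni j}\eps_{C,j}\,\frac{G(\la^C)}{D_C}\,d_{C-j}\,y_{C-j}.
\end{equation}
Take $G=u_z^k$, substitute $y=p$, and apply $\al$ using part (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iii)}]
The linear map $\theta:R_k\to\sv$, $G\mapsto\al(G(p))$, does not depend on $z$, since it sends the spanning elements $d_Iy_I$ to $(-1)^kv_I$. For a fixed $G\in R_r$ with $r<k$, we have $\al(G(p))=\theta(Gu_z^{k-r})$. Therefore
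\[
\frac{|a|}{k-r}\,\der_j\,\al(G(p))=\theta(y_jGu_z^{k-r-1})=\al(p_jG(p))=K_j(z)\,\al(G(p)).
\]
Thus $\al(G(p))$ solves \eqref{GM} with $\kappa=|a|/(k-r)$. By induction, the same formula gives
\[
\der_{m_1}\cdots\der_{m_r}q=\frac{k!}{(k-r)!\,|a|^r}\,\al(p_{m_1}\cdots p_{m_r}),\qquad r\leq k,
\]
so the derivatives of $q$ of order $r<k$ are among these solutions.
\end{proof}

\subsection{Potential function of second kind}

The derivative of order $2k+1$ of $x^{2k}\log x$ is $(2k)!/x$. So for a homogeneous polynomial $G(y_1,\dots,y_n)$ of degree $2k+1$ with constant coefficients,
\begin{equation}
\label{dP}
G(\der_1,\dots,\der_n)\,\tilde P=\sum_C\frac{a_C\,G(\la^C)}{D_C^2\,\ell_C}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(iv)}]
By \eqref{dP}, we must show that
\begin{equation}
\label{loc}
(-1)^k\rho(G(p))=\sum_{C'}\frac{a_{C'}\,G(\la^{C'})}{D_{C'}^2\,\ell_{C'}},\qquad G\in R_{2k+1}.
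\end{equation}
Since $R_{2k+1}=R_{k+1}R_k$, Lemma \ref{lem span} allows us to take $G=y_Cy_I$. Then only the term $C'=C$ survives on the right, and it equals $a_C\la^C_I/(D_C\ell_C)$. By \eqref{nu x} and Corollary \ref{cor iso}, we have $\al(p_C)=(-1)^kx_C/\ell_C$. So by \eqref{adj} and \eqref{Sx}, the left side is
\[
\frac{(-1)^k}{d_I}\,S(\al(p_C),F_I)=\frac{S(x_C,F_I)}{d_I\,\ell_C}=\frac{a_C\,\la^C_I}{D_C\,\ell_C}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(v)}]
By \eqref{K}, \eqref{Sx} and \eqref{dP},
\[
S(K_j(z)v_I,v_{I'})=d_Id_{I'}\sum_C\frac{a_C\,\la^C_j\,\la^C_I\,\la^C_{I'}}{D_C^2\,\ell_C}
=d_Id_{I'}\,\der_j\der_I\der_{I'}\tilde P .
\qedhere
\]
\end{proof}

\subsection{Potential function of first kind}

Formula \eqref{loc} also gives the known description of the {\it potential function of first kind} $P=S(q,q)$, cf. \cite[Theorem 3.11]{V3} and \cite{V5}.

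\begin{cor}
For $0\leq r\leq2k$ and $m_1,\dots,m_r\in J$, we have
\begin{gather*}
P=\frac1{|a|^{2k+1}}\sum_C\frac{a_C}{D_C^2}\,\ell_C^{2k},\\
(-1)^k\rho(p_{m_1}\cdots p_{m_r})=\frac{(2k-r)!}{(2k)!}\,|a|^r\,\der_{m_1}\cdots\der_{m_r}P .
\end{gather*}
\end{cor}

\begin{proof}
We have $P=(-1)^k\rho(1)$ by part (i) of the theorem. Fix $z$ and apply \eqref{loc}, first to $G=u_z^{2k+1}$ and then to $G=y_{m_1}\cdots y_{m_r}u_z^{2k+1-r}$.
\end{proof}

\end{document}
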